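\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{\sffamily\bfseries A short proof of the Chan--Koymans bound\\ for $3$-torsion of class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan--Koymans showed in 2025 that the class group of $\Q(\sqrt{d})$ has $O_\epsilon(|d|^{\kappa+\epsilon})$ elements of order dividing $3$, where $\kappa = 0.3193\ldots$. We give a short proof with the same exponent. The general bound for integral points on Mordell curves used in their argument is replaced by an estimate for the slope of a chord.
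\end{abstract}

\section{Introduction}
Let $d \neq 1$ be a squarefree integer. Write $h(d)$ for the class number of $\Q(\sqrt d)$ and $h_3(d)$ for the number of ideal classes whose cube is trivial. Let $R_d$ be the regulator if $d > 0$, and put $R_d = 0$ if $d < 0$. Dirichlet's class number formula gives
\begin{equation}
\label{eTrivial}
h_3(d) \leq (2R_d+1)\,h(d) \ll_\epsilon |d|^{1/2+\epsilon}.
\end{equation}
Pierce \cite{Pierce} and Helfgott--Venkatesh \cite{HV} were the first to lower the exponent for $h_3(d)$. Ellenberg--Venkatesh \cite{EV} reached $1/3$, and Chan--Koymans \cite{CK} then obtained the following result, which we reprove.

\begin{theorem}
\label{tMain}
We have $h_3(d) \ll |d|^{0.3194}$, with an absolute implied constant.
\end{theorem}

We also recover the precise form of their bound. For $0 < \gamma < 1$ put
\[
g(\gamma) := (1+\rho)\log(1+\rho) - \rho\log\rho, \qquad \text{where } \rho := \frac{1}{\sqrt{(1+\gamma)(3-\gamma)}} - \frac12 .
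\]
Here $0 < \rho < 1/10$, so $0 < g(\gamma) < 1/2$. We prove for every such $\gamma$ that
\begin{equation}
\label{eStrong}
h_3(d) \ll_{\gamma,\epsilon} |d|^{\kappa(\gamma)+\epsilon}, \qquad \kappa(\gamma) := \frac{1+\gamma}{2\left(2+\gamma-2g(\gamma)/\log 3\right)}.
\end{equation}
The exponent $\kappa = 0.3193075\ldots$ of \cite{CK} is the minimum of this function, attained at $\gamma = 0.4326\ldots$. One expects that $h_3(d) \ll_\epsilon |d|^\epsilon$. Kimura \cite[Remark 7.2]{Kimura} reports that Alp\"oge has announced such a bound for the $\ell$-torsion of number fields of any fixed degree, but had no written proof available. We have not seen that argument, and we neither use it nor compare ours with it.

The overall strategy is that of Chan--Koymans. If $h_3(d)$ is large, then few ideal classes are cubes, so the cubes of small split primes often fall in the same class. This principle comes from \cite{EV}, and the resulting relations were counted by Heath-Brown--Pierce \cite{HBP}, Frei--Widmer \cite{FW} and Koymans--Thorner \cite{KT}. Each relation is an integral point on a Mordell curve. Following Helfgott--Venkatesh \cite{HV}, one bounds the number of these points by sphere packing in the Mordell--Weil lattice, whose rank is controlled by $h_3(d)$. Like \cite{CK}, we quote the packing bound of Kabatiansky--Levenshtein, the rank bound from $3$-descent and Scholz's reflection theorem. No result of \cite{CK} is assumed.

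The main simplification is that one need not count all integral points of bounded height. If the primes lie in $(Z,2Z]$, the points that arise on $y^2 = 4x^3+k$ have $|x| \asymp Z^2$ and $\gcd(x,k)=1$, so their canonical heights are known in advance. Moreover, two such points that are close on the real curve are joined by a chord whose slope has small numerator and denominator. Their sum therefore has small height, and this is all the repulsion we need. Section \ref{sPoints} thus does without four ingredients of \cite[Section 3]{CK}: Silverman's lower bound for heights of non-torsion points, the decomposition into height ranges, the classification by $\gcd(x^3,k)$ with its divisibility analysis, and the auxiliary prime. Repulsion arguments of this kind go back to Mumford \cite{Mumford}, see also \cite{Helfgott}, and cutting a curve into short arcs is familiar from Bombieri--Pila \cite{BP}.

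The second simplification is to take $Z$ just large enough for relations to be forced. A single pigeonhole argument, given in Section \ref{sRelations} for both signs of $d$, then replaces the two second moment estimates \cite[Theorems 2.1 and 4.1]{CK}. In Section \ref{sMain} the exponent is read off from one inequality, with no terms to balance.

\section{Relations between split primes in quadratic fields}
\label{sRelations}
For a non-zero integer $k$ and a real number $Z \geq 2$, let
\[
S(k,Z) := \left\{(x,y) \in \Z^2 : y^2 = 4x^3+k,\ \ y \geq 0,\ \ Z^2 \leq |x| \leq 4Z^2,\ \ \gcd(x,k)=1\right\}.
\]
Let $N_d(Z)$ be the number of primes in $(Z,2Z]$ that split in $\Q(\sqrt d)$.

\begin{theorem}
\label{tRelations}
For all squarefree $d \neq 1$ and all $Z \geq 2$,
\[
N_d(Z) \leq \frac{(2R_d+1)\,h(d)}{h_3(d)} + \sum_{1 \leq v \leq 30Z^3|d|^{-1/2}} |S(dv^2,Z)|.
\]
\end{theorem}

\begin{proof}
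View $\Q(\sqrt d)$ inside $\mathbb{C}$ and denote its non-trivial automorphism by a bar. Exactly $h(d)/h_3(d)$ ideal classes are cubes. Fix an integral ideal in each of them.

For every split prime $p \in (Z,2Z]$ choose a prime ideal $\mathfrak p$ above $p$. Then $\mathfrak b\mathfrak p^3$ is principal for exactly one of the fixed ideals $\mathfrak b$, and it has a generator $\alpha_p$ with
\[
0 \leq \log|\alpha_p/\bar\alpha_p| \leq 2R_d.
\]
Indeed, the logarithm vanishes if $d<0$, and multiplying $\alpha_p$ by the fundamental unit shifts it by $2R_d$ if $d>0$. Give $p$ the label $(\mathfrak b, \lfloor \log|\alpha_p/\bar\alpha_p| \rfloor)$. There are at most $(2R_d+1)h(d)/h_3(d)$ labels, so the first term in the theorem accounts for the smallest prime with each label.

Any other $p$ shares its label with a prime $q<p$. Let $\mathfrak q$ be the prime ideal chosen above $q$. The element $\beta := \alpha_p\bar\alpha_q/N(\mathfrak b)$ generates $(\mathfrak p\bar{\mathfrak q})^3$, so its norm is $x^3$ with $x = \pm pq$. Writing $2\beta = u+w\sqrt d$ with $u,w \in \Z$, we get
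\[
u^2 = 4x^3 + dw^2.
\]
The labels agree, so $e^{-1} \leq |\beta/\bar\beta| \leq e$. Since $|\beta\bar\beta| \leq 64Z^6$, it follows that
\[
|w|\,|d|^{1/2} = |\beta-\bar\beta| \leq 16\sqrt e\,Z^3 \leq 30Z^3.
\]
If $p$ divided $w$, it would divide $u$ and hence $2\beta$. This is impossible, because $p$ is odd and $\bar{\mathfrak p} \nmid \beta$. Likewise $q \nmid w$, because $\mathfrak q \nmid \beta$. In particular $w \neq 0$, and $\gcd(x,dw^2)=1$ as split primes do not divide $d$. Thus $(x,|u|) \in S(dv^2,Z)$ with $v = |w|$. Different primes $p$ give different points, since $p$ is the largest prime factor of $x$.
\end{proof}

\section{Integral points on short arcs of elliptic curves}
\label{sPoints}
Let $E_k$ be the elliptic curve $y^2 = 4x^3+k$. In this section we assume $Z \geq 2$ and $0<|k| \leq 900Z^6$.

\begin{theorem}
\label{tPoints}
For $0<\gamma<1$ and $\epsilon>0$ we have
\[
|S(k,Z)| \ll_{\gamma,\epsilon} Z^\gamma \exp\big((g(\gamma)+\epsilon)\rank E_k(\Q)\big).
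\]
\end{theorem}

Let $H$ be the absolute multiplicative height, so that $H(m/n) = \max(|m|,|n|)$ for coprime integers $m,n$. We use the basic properties of the canonical height $\hat h$ of an elliptic curve $E/\Q$, see \cite[Section VIII.9]{Silverman}. It is invariant under isomorphisms over $\overline{\Q}$, it equals $\frac12\log H(x(P)) + O_E(1)$ on $E(\overline{\Q})$, and it extends to a positive definite quadratic form on $E(\Q)\otimes\R$.

As in \cite[Lemma 3.2]{CK}, we make the error term uniform by twisting. The map $(x,y) \mapsto (xk^{-1/3},yk^{-1/2})$ identifies $E_k$ with the fixed curve $E_1$, so every affine point $P \in E_k(\Q)$ satisfies
\begin{equation}
\label{eHeight}
\hat h(P) = \tfrac16\log H\big(x(P)^3/k\big) + O(1)
\end{equation}
with an absolute implied constant. We measure the position of $P=(x,y)$ along the curve by $t(P) := Zx+y$.

\begin{lemma}
\label{lChord}
There is an absolute constant $C>0$ such that all $P \in S(k,Z)$ and all distinct $P_1,P_2 \in S(k,Z)$ satisfy
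\[
\hat h(P) \geq \log Z - C, \qquad \hat h(P_1+P_2) \leq \log|t(P_1)-t(P_2)| + C.
\]
\end{lemma}

\begin{proof}
The fraction $x(P)^3/k$ is in lowest terms and $|x(P)|^3 \geq Z^6$, so \eqref{eHeight} gives the first bound.

For the second, write $P_i=(x_i,y_i)$, $a = y_1-y_2$ and $b = x_1-x_2$. On the branch $y \geq 0$ the coordinate $y$ is strictly increasing in $x$. Hence $a$ and $b$ are non-zero and of the same sign, and
\[
W := |t(P_1)-t(P_2)| = |a|+Z|b|.
\]
The chord through $P_1$ and $P_2$ has slope $a/b$, so $x(P_1+P_2) = a^2/(4b^2)-x_1-x_2$ and
\[
\frac{x(P_1+P_2)^3}{k} = \frac{\big(a^2-4b^2(x_1+x_2)\big)^3}{64b^6k}.
\]
Since $|a| \leq W$, $|b| \leq W/Z$, $|x_i| \leq 4Z^2$ and $|k| \leq 900Z^6$, the numerator and denominator are integers of size $O(W^6)$. Now apply \eqref{eHeight}.
\end{proof}

The next statement is the Kabatiansky--Levenshtein bound for the angle $\theta$ with $\cos\theta = (1-\gamma)/2$. For this angle, the number $\rho$ in the introduction is $(1-\sin\theta)/(2\sin\theta)$.

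\begin{prop}[{\cite{KL}}]
\label{pKL}
Let $0<\gamma<1$ and $\epsilon>0$. A family of unit vectors in $\R^r$ whose pairwise inner products are at most $(1-\gamma)/2$ has $O_{\gamma,\epsilon}\big(e^{(g(\gamma)+\epsilon)r}\big)$ members.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tPoints}]
We may assume $\log Z > C$, since otherwise $|S(k,Z)| = O(1)$. On $S(k,Z)$ we have $y \leq 34Z^3$ and so $|t| \leq 38Z^3$. Cover this range of $t$ by $O(Z^\gamma)$ intervals of length $e^{-4C}Z^{3-\gamma}$. If two distinct points $P_1,P_2$ fall in the same interval, Lemma \ref{lChord} gives
\begin{align*}
\hat h(P_1+P_2)-\hat h(P_1)-\hat h(P_2) &\leq (1-\gamma)\log Z - C \\
&\leq (1-\gamma)(\log Z-C) \leq (1-\gamma)\sqrt{\hat h(P_1)\hat h(P_2)}.
\end{align*}
The left side is twice the inner product of the non-zero vectors $P_1,P_2 \in E_k(\Q)\otimes\R$. After scaling to length one, the points in each interval therefore satisfy the hypothesis of Proposition \ref{pKL} with $r = \rank E_k(\Q)$. Summing over the intervals proves the theorem.
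\end{proof}

\section{Proof of main theorem}
\label{sMain}
We quote two classical facts. Let $d^*$ be the squarefree part of $-3d$, where $d \neq 1,-3$. Scholz's reflection theorem \cite{Scholz} gives
\begin{equation}
\label{eScholz}
\tfrac13 h_3(d) \leq h_3(d^*) \leq 3h_3(d).
\end{equation}
Next, $E_k$ is isomorphic over $\Q$ to $y^2=x^3+16k$. Descent by $3$-isogeny, in the form of \cite[Proposition 2]{Fouvry} or \cite[Lemma 4.1]{HV}, shows for all integers $v \geq 1$ that
\begin{equation}
\label{eRank}
\rank E_{dv^2}(\Q) \leq \frac{2\log h_3(d)}{\log 3} + O\big(\omega(2dv)\big).
\end{equation}
Here $\omega$ counts distinct prime factors and the implied constant is absolute.

Fix $0<\gamma<1$ and $0<\epsilon<1/4$. From now on implied constants may depend on $\gamma$ and $\epsilon$, and we may assume that $|d|$ is large. Choose $Z$ with
\begin{equation}
\label{eZ}
Z \asymp \frac{|d|^{1/2+2\epsilon}}{h_3(d)}.
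\end{equation}
Then $|d|^\epsilon \ll Z \ll |d|$ by \eqref{eTrivial}. Hence $(Z,2Z]$ contains $\gg Z/\log Z$ primes $p \equiv 2 \bmod 3$ that do not divide $6d$. As $-3$ is a non-residue modulo such a prime, it splits in $\Q(\sqrt d)$ or in $\Q(\sqrt{d^*})$. By \eqref{eScholz}, replacing $d$ by $d^*$ affects neither \eqref{eZ} nor the claim \eqref{eStrong}. So we may assume that $N_d(Z) \gg Z/\log Z$.

Now apply Theorem \ref{tRelations}. By \eqref{eTrivial} and \eqref{eZ}, its first term is $O(Z|d|^{-\epsilon})$, which is less than $N_d(Z)/2$ for large $|d|$. Each $v$ in the sum satisfies $|dv^2| \leq 900Z^6 \ll |d|^6$, so $\omega(2dv) = o(\log|d|)$ uniformly. Theorem \ref{tPoints} and \eqref{eRank}, together with $h_3(d) \leq |d|$, then give
\[
|S(dv^2,Z)| \ll Z^\gamma\, h_3(d)^{2g(\gamma)/\log 3}\,|d|^{3\epsilon}.
\]
Summing over $v$, we arrive at
\[
\frac{Z}{\log Z} \ll \frac{Z^3}{|d|^{1/2}} \cdot Z^\gamma\, h_3(d)^{2g(\gamma)/\log 3}\,|d|^{3\epsilon}.
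\]
Substituting \eqref{eZ} turns this into
\[
h_3(d)^{2+\gamma-2g(\gamma)/\log 3} \ll |d|^{(1+\gamma)/2+10\epsilon}.
\]
The exponent on the left exceeds $1$, so $h_3(d) \ll |d|^{\kappa(\gamma)+10\epsilon}$. This proves \eqref{eStrong}.

For Theorem \ref{tMain} it is enough to take $\gamma = 11/25$. Then $\rho = 1/48$ and
\[
g(\gamma) = \tfrac{49}{48}\log 49-\log 48 < 0.1017, \qquad \frac{2g(\gamma)}{\log 3} < 0.1853,
\]
so that $\kappa(\gamma) < 0.72/2.2547 < 0.3194$. \qed

\end{document}
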